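\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem,fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\Arg}{\operatorname{Arg}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\setlist[enumerate]{leftmargin=*,label=\rm(\arabic*)}
\numberwithin{equation}{section}

\title[A converse theorem for meromorphic modular forms]{A converse theorem for meromorphic modular forms and the zeros of their generalized $L$-functions}
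\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the converse theorems of Hecke and Weil to modular forms with poles, in the upper half-plane as well as at the cusps, by summing their divergent Dirichlet series. For forms which are regular along the imaginary axis, we determine the distribution of the zeros of the resulting $L$-functions. We also prove the Riemann hypothesis in the critical strip for the functions $L_z$ of Bringmann and Kane if $z=\frac12+iy$ and $y$ is large.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let us first review the correspondence between modular forms and Dirichlet series. Throughout, $s=\sigma+it$, $q:=e^{2\pi i\tau}$, $N\in\N$, $k\in2\Z$, and $\varepsilon\in\{\pm1\}$. Suppose that $f(\tau)=\sum_{n}a(n)q^n$ is a holomorphic modular form with
\begin{equation}\label{eqn:modular}
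f|_k\gamma=f\quad(\gamma\in\Gamma_0(N)),\qquad f|_kW_N=\varepsilon f,\qquad\text{where }W_N:=\tfrac{1}{\sqrt N}\sm{0}{-1}{N}{0}.
\end{equation}
Then its completed $L$-function
\begin{equation}\label{eqn:Lambda}
\Lambda(f,s):=\left(\frac{\sqrt N}{2\pi}\right)^{s}\Gamma(s)\sum_{n\neq0}\frac{a(n)}{n^s}
\end{equation}
satisfies $\Lambda(f,s)=i^k\varepsilon\Lambda(f,k-s)$. Hecke \cite{Hecke} showed that for $N\le4$ this functional equation characterizes modularity. Weil \cite{Weil} treated all levels by also using twists by Dirichlet characters.

If $f$ has a pole, then its coefficients grow faster than any polynomial and the series in \eqref{eqn:Lambda} converges nowhere. It has become customary to use a regularized Mellin transform instead. This was done for poles at the cusp by Bruinier, Funke, and Imamo\u{g}lu \cite{BFI} and by Bringmann, Fricke, and Kent \cite{BFK}. Poles in the upper half-plane $\HH$ were allowed by McGady \cite{McGady}, L\"obrich and Schwagenscheidt \cite{LS}, and Wang and Zhang \cite{WZ}. Bringmann and Kane \cite{BK} attached a generalized $L$-function $L_z(s)$ to a completion of the weight two form
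\[
H_z(\tau):=\frac{E_4(\tau)^2E_6(\tau)}{\Delta(\tau)(j(\tau)-j(z))}=\sum_{n=0}^\infty j_n(z)q^n
\]
of Asai, Kaneko, and Ninomiya \cite{AKN}. Here $z\in\HH$ lies outside of the union $\mathcal S$ of the $\SL_2(\Z)$-translates of $i\R^+$. They recovered $\zeta(s)\zeta(s-1)$ in the limit $\im(z)\to\infty$ and left open the question of a series representation (see \cite{BKV} for an analogue in weight $\frac12$).

Diamantis, Lee, Raji, and Rolen \cite[Section 2]{DLRR} pointed out that the functional equation is built into the definition in \cite{BFK}, and that this stands in the way of a converse theorem. They obtained one by replacing the variable $s$ with a test function (see also \cite{LR}). Their method requires $a(n)\ll e^{C\sqrt n}$, which excludes poles in $\HH$.

In this paper, we keep the variable $s$ and sum the divergent series \eqref{eqn:Lambda} itself, by a rule which only involves the coefficients. The rule is a variant of Euler's summation by analytic continuation \cite[Section 1.3]{Hardy}. For $c>1$, let
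\[
\Omega_c:=\left\{w\in\C\setminus\{0\}:\ \re(w)>c\ \text{ or }\ \re\left(\tfrac1w\right)>c\ \text{ or }\ 0<\Arg(w)<\tfrac1c\right\}.
\]
This set consists of a half-plane and a disc tangent to $i\R$ at $0$, joined by a thin sector. Suppose that $b(n)$ grows at most exponentially and set $F(w):=\sum_{n\ge1}b(n)e^{-2\pi nw}$. We call $\sum_{n\ge1}b(n)$ \emph{summable} if $F$ continues holomorphically to some $\Omega_c$ and $F(\frac1u)$ tends to a constant as $\im(u)\to-\infty$, locally uniformly in $\re(u)>c$. This constant is the \emph{sum} of the series. For an absolutely convergent series, it is the usual sum.

We call a Dirichlet character $\chi$ modulo $\ell$ \emph{admissible} if either $\ell=1$, or $\ell\nmid N$ is an odd prime and $\chi$ is non-trivial. With $G(\chi)$ denoting the Gauss sum, we set
\[
\Lambda(f,\chi,s):=\left(\frac{\ell\sqrt N}{2\pi}\right)^{s}\Gamma(s)\sum_{n\neq0}\frac{\chi(n)a(n)}{n^s},\qquad
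\varepsilon_\chi:=i^k\varepsilon\chi(-N)\frac{G(\chi)}{G(\overline\chi)}.
\]
The terms with $n\geq1$ are summed as above. For the finitely many $n<0$, we use the principal value $n^{-s}=e^{-\pi is}|n|^{-s}$. If $\ell=1$, then $\chi(0)=1$ and we omit $\chi$ from the notation. An \emph{exponential polynomial} is a finite sum $\sum_jp_j(s)e^{\omega_js}$ with $p_j\in\C[s]$ and $\omega_j\in\C$.

\begin{theorem}\label{thm:converse}
Let $f(\tau)=\sum_{n\gg-\infty}a(n)q^n$, where $a(n)$ grows at most exponentially. Then $f$ continues to a meromorphic function on $\HH$ satisfying \eqref{eqn:modular} if and only if the following hold for every admissible $\chi$:
\begin{enumerate}
\item The series $\sum_{n\ge1}\chi(n)a(n)n^{-s}$ is summable for $\sigma$ sufficiently large.
\item The function
\[
\Lambda(f,\chi,s)+\chi(0)a(0)\left(\frac1s+\frac{i^k\varepsilon}{k-s}\right)
\]
continues to an entire function of finite order.
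\item Up to an exponential polynomial, we have
\[
\Lambda(f,\chi,s)=\varepsilon_\chi\Lambda\left(f,\overline\chi,k-s\right).
\]
\item For every sufficiently large $\sigma$ and every $\theta<\frac\pi2$, there is an exponential polynomial $P$ with
\[
\Gamma(s)\sum_{n=1}^\infty\frac{a(n)}{n^s}=P(s)+O\left(e^{-\theta t}\right)\qquad(t\to+\infty).
\]
\end{enumerate}
For $N\le4$, it suffices to take $\ell=1$.
\end{theorem}

\begin{remarks}
\ \begin{enumerate}
\item The exponential polynomial in (3) is a sum of residues on $i\R^+$, and it vanishes if the twist of $f$ has no poles there. For weakly holomorphic forms of level one, $\Lambda(f,s)$ is the $L$-function of \cite{BFK} (see the remark after Proposition \ref{prop:Hecke}).
\item Condition (4) only serves to continue $f$ to $\HH$. If $a(n)\ll e^{C\sqrt n}$, then it follows from (1), and $f$ grows at most exponentially at each cusp. For such coefficients, (1)--(3) therefore characterize the weakly holomorphic modular forms satisfying \eqref{eqn:modular}.
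\item The functions in Theorem \ref{thm:converse} are meromorphic at the cusps $0$ and $i\infty$. For composite $N$, neither side of the equivalence restricts their behavior at the other cusps.
\end{enumerate}
\end{remarks}

We next ask which other features of classical $L$-functions survive. Let $f$ satisfy the equivalent conditions of Theorem \ref{thm:converse}. We call $f$ \emph{regular along the imaginary axis} if $a(n)=0$ for $n<0$ and $f$ has no pole on $i\R^+$. If $f$ has a pole in $\HH$, then we let $\alpha$ be the largest argument less than $\frac\pi2$ of a pole. We denote the poles of argument $\alpha$ by $\tau_1,\dots,\tau_\nu$, ordered by increasing absolute value. Finally, $m\in\N$ is minimal with $a(m)\neq0$.

\begin{theorem}\label{thm:zeros}
Suppose that $f$ is regular along the imaginary axis and has a pole in $\HH$.
\begin{enumerate}
\item The function $\Lambda(f,s)$ has no Euler product, that is, $(a(n))_{n\geq1}$ is not proportional to a multiplicative function.
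\item The number of zeros of $\Lambda(f,s)$ with $0<t\le T$ is
\[
\frac T\pi\log\left(\frac{\sqrt N\,T}{2\pi em}\right)+\frac{\alpha^2}{\pi}\frac{T}{\log T}+O\left(\frac{T}{\log^2T}\right).
\]
\item There exists $C>0$ such that every zero with $t$ sufficiently large either satisfies $|\sigma|\le C\log t$, in which case we call it central, or is simple and satisfies
\[
|\sigma|=\frac{\alpha t}{\log t}+O\left(\frac t{\log^2t}\right).
\]
The number of central zeros with $t\le T$ is $\frac T{2\pi}\log\left|\frac{\tau_\nu}{\tau_1}\right|+O(\log T)$.
\item If $\nu=1$, then there are only finitely many central zeros. If $\nu=2$ and all $a(n)$ are real, then all but finitely many central zeros are simple and lie on the line $\sigma=\frac k2$.
\end{enumerate}
\end{theorem}

Thus the main term of the Riemann--von Mangoldt formula persists, although a single orbit of poles moves almost all of the zeros out of every vertical strip. For $L_z$, the zeros which remain in a strip obey a Riemann hypothesis.

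\begin{theorem}\label{thm:Lz}
Let $z\in\HH\setminus\mathcal S$.
\begin{enumerate}
\item For $\sigma$ sufficiently large, $L_z$ is given by the summable Dirichlet series
\[
L_z(s)=-\frac{i\,\Gamma(s)}{(2\pi)^{s-1}}\sum_{n=1}^\infty\frac{j_n(z)+24\sigma_1(n)}{n^s},
\]
where $\sigma_1(n):=\sum_{d\mid n}d$. This series has no Euler product.
\item In every vertical strip, all but finitely many zeros of $L_z$ are simple and lie on the line $\sigma=1$. This line contains infinitely many zeros if and only if $j(z)<0$.
\item If $z=\frac12+iy$ with $y$ sufficiently large, then all zeros of $L_z$ in the critical strip $0\le\sigma\le2$ are simple and lie on the line $\sigma=1$. The number of those with $0<t\le T$ is $\frac T\pi\log|z|+O(1)$, uniformly in $y$.
\end{enumerate}
\end{theorem}

\begin{remarks}
\ \begin{enumerate}
\item Theorem \ref{thm:Lz} has no consequences for the zeros of $\zeta$. The zeros in (3) are produced by the divergent terms which are subtracted in \cite[Theorem 1.1 (4)]{BK} before the limit is taken.
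\item The proof of (3) compares a function with its reflection in the critical line, as in the work of Lagarias and Suzuki \cite{LaSu} on integrals of Eisenstein series. The count of the central zeros in Theorem \ref{thm:zeros} follows the classical treatment of exponential sums \cite{Langer}.
\end{enumerate}
\end{remarks}

We proceed as follows. Section \ref{sec:prelim} relates summability to Mellin transforms along a curve which is tangent to the imaginary axis. In Section \ref{sec:converse}, we carry the arguments of Hecke and Weil over to this setting and prove Theorem \ref{thm:converse}. Theorem \ref{thm:zeros} is shown in Section \ref{sec:zeros}, and Theorem \ref{thm:Lz} in Section \ref{sec:Lz}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Results from complex analysis}\label{sec:facts}

We use three classical facts.
\begin{enumerate}[label=\rm(\alph*)]
\item (Plemelj) Let $\mathcal L\subset\C$ be the graph of a piecewise smooth function on an interval. Suppose that $g$ is holomorphic near $\mathcal L$ and integrable on $\mathcal L$. Then $\int_{\mathcal L}\frac{g(\omega)}{\omega-\z}d\omega$ is holomorphic for $\z\notin\mathcal L$. It continues across $\mathcal L$ from either side, and the two continuations differ by $\pm2\pi ig(\z)$.
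\item (Borel, see \cite[Section 5.3]{Boas}) If $A$ is entire and $A(s)\ll e^{C|s|}$, then $\int_0^\infty A(r)e^{r\z}dr$ continues holomorphically from $\re(\z)<-C$ to $|\z|>C$.
\item (Fabry, see \cite[Chapter 5]{Montgomery}) If the exponents occurring in a power series have density zero, then its circle of convergence is a natural boundary.
\end{enumerate}

\subsection{Summability and Mellin transforms}

Let $\mathcal R$ be the half-plane $\re(w)>0$. For $\lambda>0$ and $a(n)$ growing at most exponentially, we write
\begin{equation}\label{eqn:phi}
\phi(w):=\sum_{n\gg-\infty}a(n)e^{-\frac{2\pi nw}\lambda},\qquad
\Lambda_\phi(s):=\left(\frac\lambda{2\pi}\right)^s\Gamma(s)\sum_{n\ne0}\frac{a(n)}{n^s}.
\end{equation}
The contributions of the terms with $n\ge1$ are denoted by $\phi^+$ and $\Lambda_\phi^+$. All powers are principal values. Given $u_0>c$, let $\mathcal C$ be a path from $0$ to $+\infty$ which follows the upper half of the circle $\re(\frac1w)=u_0$ to $\frac1{u_0}$, runs inside $\Omega_c$ to $u_0$, and continues along the real axis.

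\begin{lemma}\label{lem:Mellin}
The series $\sum_{n\geq1}a(n)n^{-s}$ is summable for all sufficiently large $\sigma$ if and only if there are $c>1$ and $B>0$ such that $\phi^+$ continues holomorphically to $\Omega_c$ and
\begin{equation}\label{eqn:growth}
\phi^+\left(\tfrac1u\right)\ll|u|^B\qquad(\im(u)\to-\infty),
\end{equation}
locally uniformly in $\re(u)>c$. In this case we have, for $\sigma>B+1$,
\begin{equation}\label{eqn:Mellin}
\Lambda_\phi^+(s)=\int_{\mathcal C}\phi^+(w)w^{s-1}dw.
\end{equation}
\end{lemma}

\begin{proof}
Rescaling $w$ only changes $c$, so we may take $\lambda=1$. Set $F_s(w):=\sum_{n\ge1}a(n)n^{-s}e^{-2\pi nw}$. For $r\in\N$, we have
\[
\phi^+\left(\tfrac1u\right)=\left(\frac{u^2}{2\pi}\frac{\partial}{\partial u}\right)^rF_r\left(\tfrac1u\right).
\]
Summability at $s=r$ therefore gives the continuation of $\phi^+$ and, by Cauchy's estimates, the bound \eqref{eqn:growth} with $B=2r$.

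Conversely, assume \eqref{eqn:growth} and let $\sigma>B+1$. For $w\in\Omega_c$, consider
\begin{equation}\label{eqn:fractional}
\frac{(2\pi)^s}{\Gamma(s)}\int_w^{+\infty}\phi^+(\xi)\xi^{s-1}\left(1-\frac w\xi\right)^{s-1}d\xi,
\end{equation}
where, after its initial point, the path lies in $\Omega_c\cap\{|\xi|>|w|\}$. This set is simply connected, because every circle centered at $0$ meets $\Omega_c$ in a single arc. Hence \eqref{eqn:fractional} does not depend on the path. Letting the path begin with a line segment whose endpoint is fixed, we see that \eqref{eqn:fractional} is holomorphic in $w$. For $\re(w)$ large, termwise integration along $w+\R^+$ shows that it equals $F_s(w)$.

Now let $w=\frac1u$ with $\im(u)$ large and negative. We integrate along the part of $\mathcal C$ beyond $w$, taking $u_0=\re(u)$. The factor $(1-\frac w\xi)^{s-1}$ is bounded and tends to $1$ as $\im(u)\to-\infty$. By dominated convergence, $(2\pi)^{-s}\Gamma(s)F_s(w)$ tends to the integral in \eqref{eqn:Mellin}, locally uniformly in $u_0$. By \eqref{eqn:growth} and Cauchy's theorem, that integral is independent of $u_0$.
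\end{proof}

The next lemma explains the role of Theorem \ref{thm:converse} (4).

\begin{lemma}\label{lem:meromorphic}
Suppose that the conditions of Lemma \ref{lem:Mellin} hold. Then $\phi$ continues meromorphically to $\mathcal R$ if and only if, for all sufficiently large $\sigma$ and all $\theta<\frac\pi2$, the function $\Lambda_\phi^+(s)$ is an exponential polynomial up to $O(e^{-\theta t})$ as $t\to+\infty$.
\end{lemma}

\begin{proof}
For $0<\theta<\frac\pi2$, let $\mathcal C_\theta$ be the path which follows $\mathcal C$ from $0$ until it meets the ray $\Arg(w)=\theta$, and then follows that ray. For $\theta<\frac1c$, we may replace $\mathcal C$ by $\mathcal C_\theta$ in \eqref{eqn:Mellin}.

Suppose that $\phi$ is meromorphic. Increasing $\theta$, we may assume that $\mathcal C_\theta$ contains no pole. Only finitely many poles lie between $\mathcal C$ and $\mathcal C_\theta$, and their residues form an exponential polynomial. For $t>0$, the integral over $\mathcal C_\theta$ is $O(e^{-\theta t})$, since $\Arg(w)\ge\theta$ on this path.

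For the converse, fix a large $\sigma$ and set $\mathcal L:=\Log(\mathcal C_{1/(2c)})$ and $g(\omega):=\phi^+(e^\omega)e^{\sigma\omega}$. If $\im(\z)$ is large and negative, then \eqref{eqn:Mellin} and Fubini's theorem give
\[
\int_0^\infty\Lambda_\phi^+(\sigma+it)e^{-it\z}dt=i\int_{\mathcal L}\frac{g(\omega)}{\omega-\z}d\omega.
\]
For each $\theta<\frac\pi2$, the left-hand side is a rational function plus a function which is holomorphic for $\im(\z)<\theta$. So the right-hand side continues meromorphically from below $\mathcal L$ to $\im(\z)<\frac\pi2$. By Section \ref{sec:facts} (a), $g$ continues meromorphically to the region between $\mathcal L$ and the line $\im(\z)=\frac\pi2$. Thus $\phi^+$ is meromorphic in the open first quadrant, and the relation $\phi^+(w+i\lambda)=\phi^+(w)$ extends it to $\mathcal R$.
\end{proof}

\subsection{Euler products}

A summable series with multiplicative terms cannot grow exponentially.

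\begin{lemma}\label{lem:Euler}
If $b$ is multiplicative and $\sum_{n\geq1}b(n)$ is summable, then $\sum_{n\geq1}b(n)q^n$ converges for $|q|<1$.
\end{lemma}

\begin{proof}
Suppose that $\rho:=\limsup|b(n)|^{1/n}>1$ and choose $\rho<\rho_1<\rho^2$. If $n>1$ is not a prime power, then $n=n_1n_2$ with coprime $n_1,n_2\ge2$. Since $n_1+n_2\le\frac n2+2$, we have $b(n)\ll\rho_1^{n/2}$. These terms hence form a power series whose radius of convergence exceeds $\frac1\rho$. The prime powers have density zero, so $|q|=\frac1\rho$ is a natural boundary by Section \ref{sec:facts} (c). This contradicts the continuation of $\sum_{n\geq1}b(n)e^{-2\pi nw}$ to the sector $0<\Arg(w)<\frac1c$.
\end{proof}

\section{Functional equations and the proof of Theorem \ref{thm:converse}}\label{sec:converse}

We first treat a single functional equation, and then combine the equations of the twists.

\subsection{Hecke's correspondence for divergent series}

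Let $\phi$ be as in \eqref{eqn:phi}, and let $\psi$ be a series of the same shape with coefficients $b(n)$. The function $\Lambda_\phi$ may grow exponentially on vertical lines, so we cannot use Mellin inversion. We use the Borel transform in its place.

\begin{proposition}\label{prop:Hecke}
Suppose that $\phi$ and $\psi$ continue meromorphically to $\mathcal R$. Then the following are equivalent:
\begin{enumerate}
\item We have $\phi(\frac1w)=w^k\psi(w)$.
\item Both Dirichlet series are summable for large $\sigma$, the function $\Lambda_\phi(s)+\frac{a(0)}s+\frac{b(0)}{k-s}$ is entire of finite order, and $\Lambda_\phi(s)-\Lambda_\psi(k-s)$ is an exponential polynomial.
\end{enumerate}
If these hold and $\phi$ has no pole on $\R^+$, then $\Lambda_\phi(s)=\Lambda_\psi(k-s)$.
\end{proposition}

\begin{proof}
If (1) holds, then $\phi$ and $\psi$ are holomorphic wherever $\re(w)$ or $\re(\frac1w)$ is large. They thus have only finitely many poles in each sector $|\Arg(w)|\le\theta<\frac\pi2$, and they are holomorphic on some $\Omega_c$. Moreover, (1) implies \eqref{eqn:growth}. So Lemma \ref{lem:Mellin} applies to both series under either hypothesis. Fix a large $u_0$ and define
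\begin{gather*}
I_\phi(s):=\int_{u_0}^{u_0-i\infty}\phi\left(\tfrac1u\right)u^{-s-1}du,\qquad
J_\phi(s):=\int_{u_0}^{u_0-i\infty}\phi(w)w^{s-1}dw,\\
K_\phi(s):=\int_{1/u_0}^{u_0}\phi(w)w^{s-1}dw,
\end{gather*}
where the last path lies in $\Omega_c$. The integral $I_\phi$ converges for large $\sigma$, and $K_\phi$ is entire of exponential type. The integral $J_\phi$ converges for $\sigma<0$, and rotating the path in each term gives
\begin{equation}\label{eqn:J}
J_\phi(s)=-\frac{a(0)u_0^s}s+\sum_{n\ne0}a(n)\left(\frac{2\pi n}\lambda\right)^{-s}\Gamma\left(s,\frac{2\pi nu_0}\lambda\right).
\end{equation}
Here $\Gamma(s,x)$ is the incomplete gamma function, with $\Arg(x)=\pi$ for $x<0$. Hence $J_\phi(s)+\frac{a(0)}s$ is entire of finite order. For large $\sigma$, we claim that
\begin{equation}\label{eqn:IJK}
\Lambda_\phi(s)=I_\phi(s)+K_\phi(s)+J_\phi(s).
\end{equation}
For $\phi^+$, this is \eqref{eqn:Mellin}. For each term with $n\le0$, the contribution to $I_\phi+K_\phi$ is an integral over $[0,u_0]$. It cancels the first term of \eqref{eqn:J} if $n=0$, and it completes the incomplete gamma function to $\Gamma(s)$ if $n<0$. This proves \eqref{eqn:IJK}.

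Assume (1). Then $I_\phi(s)=J_\psi(k-s)$ and $I_\psi(k-s)=J_\phi(s)$, so \eqref{eqn:IJK} yields the claimed continuation. It also shows that
\[
\Lambda_\phi(s)-\Lambda_\psi(k-s)=K_\phi(s)-K_\psi(k-s).
\]
The two terms on the right are integrals of $\phi(w)w^{s-1}$ from $\frac1{u_0}$ to $u_0$, taken just above and just below the real axis. Their difference is a sum of residues on $\R^+$. This gives (2) and the final claim.

Now assume (2) and write $Q(s):=\Lambda_\phi(s)-\Lambda_\psi(k-s)$. Set $h(u):=\phi(\frac1u)-u^k\psi(u)$ and, for large $\sigma$,
\[
A(s):=\int_{u_0}^{u_0-i\infty}h(u)u^{-s-1}du=\Lambda_\phi(s)-K_\phi(s)-J_\phi(s)-J_\psi(k-s).
\]
The poles on the right-hand side cancel, so $A$ is entire of finite order. The integral shows that $A(s)\ll e^{C|s|}$ in a right half-plane. In a left half-plane, \eqref{eqn:IJK} for $\psi$ gives
\[
A(s)=Q(s)+K_\psi(k-s)-K_\phi(s)+I_\psi(k-s)-J_\phi(s).
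\]
All of these integrals converge there, so a bound of the same kind holds. By the Phragm\'en--Lindel\"of principle, $A$ is of exponential type.

Let $\mathcal L:=\{\Log(u_0-ir):r\ge0\}$ and $g(\omega):=h(e^\omega)e^{-\sigma_0\omega}$ with $\sigma_0$ large. If $\re(\z)$ is large and negative, then
\[
\int_0^\infty A(\sigma_0+r)e^{r\z}dr=\int_{\mathcal L}\frac{g(\omega)}{\omega-\z}d\omega.
\]
By Section \ref{sec:facts} (b), the left-hand side is holomorphic outside of a large disc. The exterior of this disc remains connected if $\mathcal L$ is removed. So the right-hand side has no jump across the tail of $\mathcal L$, and $g$ vanishes there by Section \ref{sec:facts} (a). Thus $h=0$.
\end{proof}

\begin{remark}
If $f$ is weakly holomorphic of level one, then we may take $u_0=1$. We obtain $\Lambda(f,s)=J_\phi(s)+i^kJ_\phi(k-s)$, which by \eqref{eqn:J} is the definition in \cite{BFK}.
\end{remark}

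\subsection{Weil's argument in the presence of poles}

Let $T_x:=\sm1x01$ and $f_\chi(\tau):=\sum_n\chi(n)a(n)q^n$. We omit the weight from the slash operator. The following calculation is due to Weil \cite{Weil}.

\begin{lemma}\label{lem:twist}
Suppose that $f$ is meromorphic on $\HH$ and $f|W_N=\varepsilon f$. Let $p\nmid N$ be an odd prime. Then
\begin{equation}\label{eqn:twist}
i^kf_\chi\big|W_{Np^2}=\varepsilon_\chi f_{\overline\chi}
\end{equation}
holds for all non-trivial $\chi$ modulo $p$ if and only if the function
\begin{equation}\label{eqn:hp}
h_p:=(f|\gamma-f)\big|T_{b/p}
\end{equation}
is the same for all $\gamma=\sm{p}{-b}{-Nc}{d}\in\Gamma_0(N)$.
\end{lemma}

\begin{proof}
We have $T_{c/p}W_{Np^2}=W_N\gamma T_{b/p}$ and $-Nbc\equiv1\pmod p$. In particular, \eqref{eqn:hp} only depends on $b$ modulo $p$. Inserting $G(\overline\chi)f_\chi=\sum_{c}\overline\chi(c)f|T_{c/p}$, we find that
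\[
G(\overline\chi)f_\chi\big|W_{Np^2}-\varepsilon\chi(-N)G(\chi)f_{\overline\chi}=\varepsilon\chi(-N)\sum_{b\in(\Z/p\Z)^\times}\chi(b)(f|\gamma-f)\big|T_{b/p}.
\]
The claim follows from the orthogonality of characters.
\end{proof}

Weil concludes by using that a holomorphic function of positive weight cannot be invariant under an elliptic element of infinite order. This fails for meromorphic functions, so we compare two elliptic elements with different fixed points.

\begin{lemma}\label{lem:elliptic}
If the equivalent conditions of Lemma \ref{lem:twist} hold for all odd primes $p\nmid N$, then $f|\gamma=f$ for all $\gamma\in\Gamma_0(N)$.
\end{lemma}

\begin{proof}
First let $\gamma=\sm{p}{-b}{-Nc}{r}\in\Gamma_0(N)$ with odd primes $p$ and $r$, and let $\gamma':=\sm{p}{b}{Nc}{r}$. Write $h:=f|\gamma-f$ and $h':=f|\gamma'-f$. Applying \eqref{eqn:hp} to $\gamma$ and $\gamma'$, and then to their inverses, gives
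\[
h'=h\big|T_{2b/p},\qquad h\big|\gamma^{-1}=h'\big|\gamma'^{-1}T_{2b/r}.
\]
Hence $h$ is invariant under
\[
M:=T_{2b/p}\,\gamma'^{-1}\,T_{2b/r}\,\gamma=\begin{pmatrix}1-\frac{4Nbc}{pr}&\frac{2b}p\\[2pt]-\frac{2Nc}r&1\end{pmatrix}.
\]
The trace $\frac4{pr}-2$ lies in $(-2,2)$ and is not an algebraic integer, so $M$ is elliptic of infinite order. Its fixed point $\tau_0\in\HH$ has real part $\frac bp$. The meromorphic function $h(\tau)((\tau-\tau_0)(\tau-\overline{\tau_0}))^{k/2}$ is invariant under $M$ in weight zero. The orbits of $M$ accumulate in $\HH$, so this function is a constant $\kappa$. That is,
\begin{equation}\label{eqn:rational}
h(\tau)=\kappa\left((\tau-\tau_0)(\tau-\overline{\tau_0})\right)^{-\frac k2}.
\end{equation}

Now let $\gamma\in\Gamma_0(N)$ have a non-zero lower left entry. By Dirichlet's theorem, multiplying on the right by some $T_n$ with $n\in\Z$, we may assume that its lower right entry is an odd prime. Multiplication on the left by $T_n$ changes neither this entry nor $h$. In this way, the upper left entry can be made equal to infinitely many odd primes $p$. These yield distinct points $\tau_0$, because $\frac bp$ has exact denominator $p$. If $k\ne0$, then \eqref{eqn:rational} forces $h=0$.

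If $k=0$, then \eqref{eqn:rational} shows that $\gamma\mapsto f|\gamma-f$ is a homomorphism from $\Gamma_0(N)$ to $\C$. Each of its non-zero values is one of the constants $h_p$. Taking $c=1$ in \eqref{eqn:hp} and multiplying on the left by $T_n$, we see that $h_p$ only depends on $p$ modulo $N$. The image of the homomorphism is therefore finite, and hence trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:converse}]
For an admissible $\chi$, we apply Proposition \ref{prop:Hecke} with
\[
\lambda=\ell\sqrt N,\qquad\phi(w)=f_\chi\left(\tfrac{iw}\lambda\right),\qquad\psi(w)=\varepsilon_\chi f_{\overline\chi}\left(\tfrac{iw}\lambda\right).
\]
Its first condition is then $f|W_N=\varepsilon f$ if $\ell=1$, and \eqref{eqn:twist} if $\ell=p$.

Suppose that $f$ is meromorphic and satisfies \eqref{eqn:modular}. Then \eqref{eqn:twist} holds by Lemma \ref{lem:twist}. Proposition \ref{prop:Hecke} gives (1)--(3), and Lemma \ref{lem:meromorphic} gives (4).

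Conversely, (1) and (4) imply by Lemma \ref{lem:meromorphic} that $f$, and hence each $f_\chi$, is meromorphic on $\HH$. Proposition \ref{prop:Hecke} gives $f|W_N=\varepsilon f$ and \eqref{eqn:twist}, and Lemma \ref{lem:elliptic} yields \eqref{eqn:modular}. For $N\le4$, the group $\Gamma_0(N)$ is generated by $\pm T_1$ and $W_NT_1W_N^{-1}$, so no twists are needed.
\end{proof}

\section{The distribution of the zeros and the proof of Theorem \ref{thm:zeros}}\label{sec:zeros}

In this section, $f$ is as in Theorem \ref{thm:zeros} and implied constants may depend on $f$. Set $\phi(w):=f(\frac{iw}{\sqrt N})$. Since $\phi$ grows at most polynomially as $w\to0$ inside the disc $\re(\frac1w)\ge u_0$, we can move $\mathcal C$ to the real axis. For large $\sigma$, this gives
\begin{equation}\label{eqn:realMellin}
\Lambda(f,s)=\int_0^\infty(\phi(w)-a(0))w^{s-1}dw.
\end{equation}
The set of poles of $\phi$ is invariant under $w\mapsto\frac1w$. So the smallest positive argument of a pole is $\theta_0:=\frac\pi2-\alpha$. We write the poles of this argument as $w_j=r_je^{i\theta_0}$ with $r_1<\dots<r_\nu$, so that $\frac{r_\nu}{r_1}=|\frac{\tau_\nu}{\tau_1}|$. Define
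\[
P(s):=2\pi i\sum_{j=1}^\nu\operatorname*{Res}_{w=w_j}\phi(w)w^{s-1}=\sum_{j=1}^\nu p_j(s)w_j^s,\qquad
\mathcal M(s):=\frac{a(m)\Gamma(s)}{\mu^s},\qquad\mu:=\frac{2\pi m}{\sqrt N}.
\]
Here $p_j\neq0$ is a polynomial whose degree is one less than the order of the pole at $w_j$. Let $P^*(s):=\kappa s^dw_\nu^s$, where $\kappa s^d$ is the leading term of $p_\nu$.

\begin{lemma}\label{lem:asymptotic}
There exists $\delta>0$ such that the following hold for $t$ sufficiently large:
\begin{enumerate}
\item If $|\sigma|\le2\sqrt t$, then $\Lambda(f,s)=P(s)+O(e^{-(\theta_0+\delta)t})$.
\item If $\sigma\ge\sqrt t$, then
\[
\Lambda(f,s)=P^*(s)+\mathcal M(s)+O\left(\frac{|P^*(s)|+|\mathcal M(s)|}{|s|}\right).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\theta_0<\theta_1<\frac\pi2$ such that no pole has its argument in $(\theta_0,\theta_1]$.

(1) We rotate the path in \eqref{eqn:realMellin} to the ray $\Arg(w)=\theta_1$, split it at $|w|=1$, and use modularity. With $\varepsilon_1:=i^k\varepsilon e^{-ik\theta_1}$, we obtain
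\begin{multline*}
e^{-i\theta_1s}(\Lambda(f,s)-P(s))=\int_1^\infty\left(\phi\left(re^{i\theta_1}\right)-a(0)\right)r^{s-1}dr-\frac{a(0)}s\\
+\varepsilon_1\int_1^\infty\left(\phi\left(re^{-i\theta_1}\right)-a(0)\right)r^{k-s-1}dr-\frac{\varepsilon_1a(0)}{k-s}.
\end{multline*}
This holds for all $s$ by continuation. Since $\phi-a(0)$ decays exponentially on both rays, the right-hand side is at most $\exp(O(\sqrt t\log t))$. Any $\delta<\theta_1-\theta_0$ thus works.

(2) Let $\mu_1:=\frac{2\pi(m+1)}{\sqrt N}$ and $\phi_1(w):=\phi(w)-a(0)-a(m)e^{-\mu w}$. Fix $v>1$ such that $\phi_1(w)\ll e^{-\mu_1\re(w)}$ for $\re(w)\ge v$. Then $\Lambda(f,s)-\mathcal M(s)-P(s)$ is the integral of $\phi_1(w)w^{s-1}$ along the polygonal path
\[
0\ \longrightarrow\ w_0:=v+iv\tan(\theta_1)\ \longrightarrow\ v+\frac{it}{\mu_1}\ \longrightarrow\ +\infty+\frac{it}{\mu_1}.
\]
The first segment contributes $O(|w_0^s|)$. On the other two, the integrand is $O(e^{\Psi(w)})$, where $\Psi(w):=\re(s\Log(w)-\mu_1w)$. Write $w=\xi+i\eta$. On the vertical and the horizontal part, respectively, we have
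\[
\frac{\partial\Psi}{\partial\eta}=\frac{\sigma\eta-tv}{|w|^2},\qquad
\frac{\partial\Psi}{\partial\xi}=\frac{\xi(\sigma-\mu_1\xi)}{|w|^2}.
\]
Hence the maximum of $\Psi$ on these parts is attained at $w_0$ or at $\frac s{\mu_1}$. Moreover, $\frac{\partial\Psi}{\partial\xi}\le-\frac{\mu_1}2$ once $\xi\ge\frac{2|s|}{\mu_1}$. Stirling's formula now gives
\[
\Lambda(f,s)-\mathcal M(s)-P(s)\ll|s||w_0|^\sigma e^{-\theta_1t}+|s|^{\frac32}\left(\frac\mu{\mu_1}\right)^\sigma|\mathcal M(s)|.
\]
Since $|s|\le\sigma+\sigma^2$, the second term is $O(|\mathcal M(s)/s|)$, and likewise $P(s)-P^*(s)\ll|P^*(s)/s|$. If $\sigma\le t/\sqrt{\log t}$, then the first term is $O(|P^*(s)/s|)$, because $\theta_1>\theta_0$. For larger $\sigma$, it is $O(|\mathcal M(s)/s|)$. Indeed, it is at most $e^{O(|s|)}$, while $\log|\mathcal M(s)|=\sigma\log|s|+O(|s|)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:zeros}]
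Part (1) follows from Theorem \ref{thm:converse} (1) and Lemma \ref{lem:Euler}, since $f$ has a pole in $\HH$.

For bounded $t$, \eqref{eqn:realMellin} gives $\Lambda(f,s)\sim\mathcal M(s)$ as $\sigma\to\infty$. By the functional equation, every horizontal strip hence contains only finitely many zeros. We may thus assume that $t>t_0$ with $t_0$ large, and we treat three regions separately.

\emph{The region $\sigma\ge\sqrt t$.} Write $\mathcal M/P^*=e^{\Phi}$ on the quadrant $\sigma>0$, $t>t_0$. Then $\Phi'(s)=\log|s|+O(1)$, so $\Phi$ is injective on this convex set. For $\sigma\le t/\sqrt{\log t}$, Stirling's formula gives
\begin{equation}\label{eqn:Phi}
\Phi(s)=s\left(\log\left(\frac t{\mu r_\nu}\right)+i\alpha\right)-it-\left(d+\frac12\right)\log t+O\left(1+\frac{\sigma^2}t\right).
\end{equation}
Since $\re(\Phi)$ increases with $\sigma$, the set on which it vanishes is a curve $\sigma=\beta(t)$. By \eqref{eqn:Phi},
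\[
\beta(t)=\frac{\alpha t}{\log t}+O\left(\frac t{\log^2t}\right).
\]
Along this curve, $\im(\Phi)$ increases with $t$, its derivative being $|\Phi'|^2/\re(\Phi')$. Lemma \ref{lem:asymptotic} (2) states that
\[
\frac{\Lambda(f,s)}{P^*(s)}=1+e^{\Phi(s)}+O\left(\frac{1+\left|e^{\Phi(s)}\right|}t\right).
\]
At a zero, $\Phi(s)$ is therefore within $O(\frac1t)$ of an odd multiple of $\pi i$. By Rouch\'e's theorem in the variable $\Phi$, each large odd multiple gives exactly one zero, and this zero is simple. So the number of zeros with $t\le T$ in this region is
\begin{equation}\label{eqn:right}
\frac{\im(\Phi(\beta(T)+iT))}{2\pi}+O(1)=\frac T{2\pi}\log\left(\frac T{e\mu r_\nu}\right)+\frac{\alpha^2T}{2\pi\log T}+O\left(\frac T{\log^2T}\right).
\end{equation}

\emph{The region $\sigma\le k-\sqrt t$.} The function $f^c(\tau):=\overline{f(-\overline\tau)}$ satisfies the same hypotheses as $f$, with the same $m$ and $\alpha$ and with the $r_j$ replaced by their reciprocals. Moreover, $\overline{\Lambda(f,k-\overline s)}=\pm\Lambda(f^c,s)$. The previous case hence applies, and the count is \eqref{eqn:right} with $\frac1{r_1}$ in place of $r_\nu$.

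\emph{The region $k-\sqrt t<\sigma<\sqrt t$.} By Lemma \ref{lem:asymptotic} (1), we have
\begin{equation}\label{eqn:middle}
g(s):=e^{-i\theta_0s}\Lambda(f,s)=\sum_{j=1}^\nu p_j(s)r_j^s+O\left(e^{-\delta t}\right).
\end{equation}
For a suitable $C$, the term $j=\nu$ dominates if $\sigma\ge C\log t$, and the term $j=1$ dominates if $\sigma\le-C\log t$. So all zeros in this region are central. Along the curves $\sigma=\pm C\log t$, the argument of $g$ changes up to height $T$ by $T\log(r_\nu)+O(1)$ and $T\log(r_1)+O(1)$, respectively. On the disc of radius $4C\log T$ around $C\log T+iT$, we have $|g|\le T^{O(1)}$, and $|g|\ge T^{-O(1)}$ at its center. Jensen's formula thus bounds the change of the argument along the segment $t=T$, $|\sigma|\le C\log T$ by $O(\log T)$, as in \cite[Section 9.4]{Titchmarsh}. The number of central zeros is therefore $\frac T{2\pi}\log(\frac{r_\nu}{r_1})+O(\log T)$. This proves (3), and adding the three counts gives (2).

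If $\nu=1$, then \eqref{eqn:middle} does not vanish for large $t$. Finally, suppose that $\nu=2$ and that $f$ has real coefficients. The poles and their orders are then invariant under $w\mapsto1/\overline w$. Hence $r_1=\frac1{r_2}$ and $\deg(p_1)=\deg(p_2)$, and for some $\kappa_1\ne0$ we have
\[
\frac{g(s)}{p_2(s)r_2^s}=1+\kappa_1r_2^{-2s}+O\left(\frac{1+r_2^{-2\sigma}}t\right).
\]
The zeros of $1+\kappa_1r_2^{-2s}$ are simple and equally spaced on a vertical line. By Rouch\'e's theorem, there is exactly one zero of $g$ within $O(\frac1t)$ of each of them, and there are no others. The zeros of $\Lambda(f,s)$ are symmetric under $s\mapsto k-\overline s$. So this line is $\sigma=\frac k2$, and each of these zeros is its own reflection. This proves (4).
\end{proof}

\section{The zeros of $L_z$ and the proof of Theorem \ref{thm:Lz}}\label{sec:Lz}

For $z\notin\mathcal S$, the form $H_z$ is regular along the imaginary axis, with $N=1$ and $k=2$. By \eqref{eqn:realMellin} and modularity,
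\begin{equation}\label{eqn:LambdaH}
\Lambda(H_z,s)=\int_1^\infty(H_z(iw)-1)\left(w^s-w^{2-s}\right)\frac{dw}w-\frac1s+\frac1{2-s}.
\end{equation}
The only input that we need from \cite{BK} is the identity \cite[Lemmas 3.1 and 4.2]{BK}
\begin{equation}\label{eqn:BK}
L_z(s)=2\pi i\left(\mathcal E(s)-\Lambda(H_z,s)\right),\qquad\mathcal E(s):=-\frac{24}{(2\pi)^s}\Gamma(s)\zeta(s)\zeta(s-1).
\end{equation}
We have $\mathcal E(2-s)=-\mathcal E(s)$. The poles of $\mathcal E$ are simple and lie at $0$, $1$, and $2$, with residues $-1$, $\frac6\pi$, and $-1$. In particular, the only pole of $L_z$ is at $s=1$.

\subsection{Zeros in vertical strips}

The first two parts of Theorem \ref{thm:Lz} follow from the previous sections once we know the poles of $H_z$ closest to the imaginary axis.

\begin{proof}[Proof of Theorem \ref{thm:Lz} {\rm(1)} and {\rm(2)}]
The series in (1) is obtained from \eqref{eqn:BK} and Theorem \ref{thm:converse}. The power series with coefficients $j_n(z)+24\sigma_1(n)$ has a pole at $q=e^{2\pi iz}$, so Lemma \ref{lem:Euler} rules out an Euler product.

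In a vertical strip, $\mathcal E(s)\ll e^{-\theta t}$ as $t\to+\infty$ for every $\theta<\frac\pi2$. Hence $-\frac1{2\pi i}L_z$ satisfies \eqref{eqn:middle} there, with $f=H_z$. By the proof of Theorem \ref{thm:zeros} (4) and the functional equation, it suffices to show that $\nu=2$ if $j(z)<0$ and $\nu=1$ otherwise. Note that $H_z$ has real coefficients in the first case.

The poles of $H_z$ form the orbit of $z$. The $\tau_j$ are those points of the orbit in the first quadrant which have minimal hyperbolic distance to $i\R^+$. Since $\SL_2(\Z)$ permutes the geodesics in $\mathcal S$ transitively, they are the points of the orbit for which $i\R^+$ is a closest geodesic of $\mathcal S$. That is, they are the points of the orbit in
\[
\left\{\tau\in\HH:0<\re(\tau)\le\tfrac12,\ |\tau-1|\ge1\right\}.
\]
This set is one third of the ideal triangle with vertices $0$, $1$, and $i\infty$, whose stabilizer in $\operatorname{PSL}_2(\Z)$ has order three. Two distinct points of it are equivalent exactly if they are $\tau$ and $1/\overline\tau$, with $\tau=\frac12+iy$ and $y>\frac{\sqrt3}2$. These are the orbits on which $j$ is negative.
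\end{proof}

\subsection{Behavior towards infinity along the line $\re(z)=\frac12$}

From now on, $z=\frac12+iy$ with $y$ large, and implied constants are absolute. For $\sigma>-1$, we define
\[
U(s):=\int_0^\infty w^s\varrho(w-y)dw,\qquad\varrho(u):=\frac\pi{2\cosh^2(\pi u)},\qquad V(s):=(2-s)U(s).
\]

\begin{lemma}\label{lem:decomposition}
For $-\frac12\le\sigma\le\frac52$, we have
\[
\frac{s(2-s)}{2\pi i}L_z(s)=V(s)-V(2-s)+\frac{R(s)}{s-1}.
\]
Here $R$ is holomorphic, real on the real axis, and satisfies $R(2-s)=R(s)$, $R(1)=\frac6\pi$, and $R(s)\ll e^{-|t|/2}$.
\end{lemma}

\begin{proof}
Set
\[
g(w):=\frac1{1+e^{2\pi(y-w)}}-\frac{e^{-2\pi w}}{1+e^{2\pi y}},\qquad
h(w):=H_z(iw)-g(w)+\frac1{w^2}g\left(\frac1w\right).
\]
Then $h(\frac1w)=-w^2h(w)$. We view $H_z(iw)-g(w)$ as a function of $q=e^{-2\pi w}$ on $|q|\le e^{-\pi}$. For $y>2$, the only pole of either term is at $q=-e^{-2\pi y}$. Since $H_z=-q\frac d{dq}\log(j-j(z))$, the residues agree. The difference vanishes at $q=0$, and both terms are $O(e^{-2\pi y})$ on $|q|=e^{-\pi}$. By Schwarz's lemma, the difference is $O(e^{-2\pi y}|q|)$. Similarly, $g(0)=0$ gives $g(w)\ll e^{-2\pi y}|w|$ for $|w|\le1$. Hence $h$ is holomorphic in the sector $|\Arg(w)|\le\frac\pi4$, where
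\[
h(w)\ll e^{-2\pi y}\min\left(|w|,|w|^{-3}\right).
\]
Rotating the path, we see that its Mellin transform $\widetilde h$ is holomorphic and $O(e^{-2\pi y-\pi|t|/4})$ in our strip. It satisfies $\widetilde h(2-s)=-\widetilde h(s)$.

Integration by parts shows that the Mellin transform of $1-g$ is
\[
\mathcal G(s):=\frac{U(s)}s+\frac{\Gamma(s)}{(2\pi)^s\left(1+e^{2\pi y}\right)}.
\]
Inserting the definition of $h$ into \eqref{eqn:LambdaH} gives $\Lambda(H_z,s)=\widetilde h(s)-\mathcal G(s)+\mathcal G(2-s)$. By \eqref{eqn:BK}, the lemma holds with
\[
R(s):=s(s-1)(2-s)\left(\mathcal E(s)-\widetilde h(s)+\frac{(2\pi)^{-s}\Gamma(s)-(2\pi)^{s-2}\Gamma(2-s)}{1+e^{2\pi y}}\right).\qedhere
\]
\end{proof}

We need estimates for $U$ which are uniform in both $y$ and $t$.

\begin{lemma}\label{lem:U}
For $-\frac14\le\sigma\le\frac94$, we have
\[
|U(s)|\gg y^\sigma e^{-\frac{|t|}y},\qquad\frac{U'(s)}{U(s)}=\log y+O(1).
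\]
Moreover, the continuous argument of $U(1+it)$ is $t\log|z|+O(1)$.
\end{lemma}

\begin{proof}
Let $-\frac12\le\sigma\le\frac52$ and first suppose that $t>0$. We rotate the path to the ray through $y+i$. This crosses only the pole $w_0:=y+\frac i2$, at which $\varrho(w-y)$ has principal part $-\frac1{2\pi}(w-w_0)^{-2}$. On the new ray, we have $\varrho(w-y)\ll e^{-2\pi|\re(w)-y|}$ and $\Arg(w)>\Arg(w_0)$. Thus
\begin{equation}\label{eqn:Ularge}
U(s)=-isw_0^{s-1}+O\left(\left|w_0^s\right|\right)=-isw_0^{s-1}\left(1+O\left(\frac yt\right)\right).
\end{equation}
Fix $K\geq1$ such that the last error term is at most $\frac12$ for $t\ge Ky$.

For $|t|\le2Ky$ and $|u|\le\frac y2$, we have $(1+\frac uy)^s=e^{itu/y}+O(\frac{1+u^2}y)$. The Fourier transform of $\varrho$ is $\xi\mapsto\frac{\xi/2}{\sinh(\xi/2)}$, so
\begin{equation}\label{eqn:Usmall}
U(s)=y^s\int_{-y}^\infty\left(1+\frac uy\right)^s\varrho(u)du=y^s\left(\frac{t}{2y\sinh\big(\frac t{2y}\big)}+O\left(\frac1y\right)\right).
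\end{equation}
In their respective ranges, the last factors in \eqref{eqn:Ularge} and \eqref{eqn:Usmall} are holomorphic and take values in a fixed compact subset of $\mathcal R$. Their arguments are hence bounded. By Cauchy's estimates, so are their logarithmic derivatives at distance at least $\frac14$ from the boundary of the range. The two ranges overlap, $|w_0|=|z|=y+O(\frac1y)$, and $U(\overline s)=\overline{U(s)}$, so the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Lz} {\rm(3)}]
First let $\frac54\le\sigma\le\frac94$. Integrating $U'/U$ horizontally gives $|U(2-s)|=|U(2-\overline s)|\ll y^{-1/2}|U(s)|$. By Lemmas \ref{lem:decomposition} and \ref{lem:U},
\[
\frac{s(2-s)L_z(s)}{2\pi i\,U(s)}=2-s+O\left(\frac{|s|}{\sqrt y}\right).
\]
This function does not vanish for $|s-2|\ge\frac18$. By Rouch\'e's theorem, it has exactly one zero with $|s-2|<\frac18$. Since $L_z$ is holomorphic at $2$, that zero comes from the factor $2-s$. So $L_z$ has no zeros with $\frac54\le\sigma\le2$. By the functional equation, it has none with $0\le\sigma\le\frac34$.

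Now let $|\sigma-1|\le\frac12$. Here $V$ does not vanish, and we choose $\log V$ to be real on the real axis. Define
\[
\Theta(s):=\frac{\log V(s)-\log V(2-s)}2,\qquad
\eta(s):=R(s)\exp\left(-\frac{\log V(s)+\log V(2-s)}2\right).
\]
By Lemmas \ref{lem:decomposition} and \ref{lem:U}, we have $\Theta'(s)=\log y+O(1)$, $\eta(s)\ll\frac1y$, and $\eta(1)>0$. The zeros of $L_z$ in this strip are exactly the zeros of
\[
Y(s):=2(s-1)\sinh(\Theta(s))+\eta(s).
\]
On the line $\sigma=1$, the function $\Theta$ is purely imaginary and $Y$ is real. For each $n\in\Z$, there is thus a unique point $s_n$ on this line with $\Theta(s_n)=\pi in$, and $s_0=1$. Let $D_n$ be the open disc of radius $\frac1{\log y}$ around $s_n$. These discs are disjoint, because $|s_{n+1}-s_n|\sim\frac\pi{\log y}$ uniformly in $n$ as $y\to\infty$.

Outside of the discs, we have $|\Theta(s)-\pi in|\ge\frac12$ for all $n$. Hence $|(s-1)\sinh(\Theta(s))|\gg\frac1{\log y}$ there, which exceeds $|\eta(s)|$. By Rouch\'e's theorem, $Y$ has exactly one zero in each $D_n$ with $n\ne0$, exactly two in $D_0$, and no others. For $n\ne0$, the zero is fixed by $s\mapsto2-\overline s$ and so lies on the critical line. For $n=0$, we note that
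\[
Y(1)>0,\qquad Y\left(1\pm\frac i{\log y}\right)=-\frac{2\sin(1)+o(1)}{\log y}<0.
\]
The two zeros in $D_0$ are therefore distinct and lie on the critical line.

Finally, the number of zeros with $0<t\le T$ is $\frac1\pi\im(\Theta(1+iT))+O(1)$. By Lemma \ref{lem:U}, this equals $\frac T\pi\log|z|+O(1)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKN} T. Asai, M. Kaneko, and H. Ninomiya, \emph{Zeros of certain modular functions and an application}, Comment. Math. Univ. St. Pauli \textbf{46} (1997), 93--101.

\bibitem{Boas} R. Boas, \emph{Entire functions}, Academic Press, New York, 1954.

\bibitem{BFK} K. Bringmann, K. Fricke, and Z. Kent, \emph{Special $L$-values and periods of weakly holomorphic modular forms}, Proc. Amer. Math. Soc. \textbf{142} (2014), 3425--3439.

\bibitem{BK} K. Bringmann and B. Kane, \emph{Generalized $L$-functions for meromorphic modular forms and their relation to the Riemann zeta function}, arXiv:2112.12943.

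\bibitem{BKV} K. Bringmann, B. Kane, and S. Varadharajan, \emph{Generalized $L$-functions related to the Riemann zeta function}, arXiv:2305.13038.

\bibitem{BFI} J. Bruinier, J. Funke, and \"O. Imamo\u{g}lu, \emph{Regularized theta liftings and periods of modular functions}, J. Reine Angew. Math. \textbf{703} (2015), 43--93.

\bibitem{DLRR} N. Diamantis, M. Lee, W. Raji, and L. Rolen, \emph{$L$-series of harmonic Maass forms and a summation formula for harmonic lifts}, arXiv:2107.12366.

\bibitem{Hardy} G. H. Hardy, \emph{Divergent series}, Clarendon Press, Oxford, 1949.

\bibitem{Hecke} E. Hecke, \emph{\"Uber die Bestimmung Dirichletscher Reihen durch ihre Funktionalgleichung}, Math. Ann. \textbf{112} (1936), 664--699.

\bibitem{LaSu} J. Lagarias and M. Suzuki, \emph{The Riemann hypothesis for certain integrals of Eisenstein series}, J. Number Theory \textbf{118} (2006), 98--122.

\bibitem{Langer} R. Langer, \emph{On the zeros of exponential sums and integrals}, Bull. Amer. Math. Soc. \textbf{37} (1931), 213--239.

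\bibitem{LR} S. Lim and W. Raji, \emph{$L$-series for vector-valued weakly holomorphic modular forms and converse theorems}, arXiv:2409.04258.

\bibitem{LS} S. L\"obrich and M. Schwagenscheidt, \emph{Locally harmonic Maass forms and periods of meromorphic modular forms}, Trans. Amer. Math. Soc. \textbf{375} (2022), 501--524.

\bibitem{McGady} D. McGady, \emph{$L$-functions for meromorphic modular forms and sum rules in conformal field theory}, arXiv:1806.09874.

\bibitem{Montgomery} H. Montgomery, \emph{Ten lectures on the interface between analytic number theory and harmonic analysis}, CBMS Regional Conf. Ser. in Math. \textbf{84}, Amer. Math. Soc., 1994.

\bibitem{Titchmarsh} E. C. Titchmarsh, \emph{The theory of the Riemann zeta-function}, second edition, Clarendon Press, Oxford, 1986.

\bibitem{WZ} W. Wang and H. Zhang, \emph{Meromorphic quasi-modular forms and their $L$-functions}, arXiv:2202.09542.

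\bibitem{Weil} A. Weil, \emph{\"Uber die Bestimmung Dirichletscher Reihen durch Funktionalgleichungen}, Math. Ann. \textbf{168} (1967), 149--156.

\end{thebibliography}

\end{document}
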